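\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cst}{\ifmmode\mathrm{C}^*\else{$\mathrm{C}^*$}\fi}
\newcommand{\st}{\;\vline\;}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}{\circ}
\newcommand{\I}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\bb}[1]{\overline{#1}}
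\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\ad}{\mathrm{ad}}

\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\vN}{vN}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cf}{Cf}
\DeclareMathOperator{\Linf}{\mathnormal{L}^\infty\;\!\!}
\DeclareMathOperator{\Lone}{\mathnormal{L}^1\;\!\!}

\numberwithin{equation}{section}

\title[Quantum groups with representations of bounded degree]{Locally compact quantum groups with representations of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
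We determine the locally compact quantum groups whose irreducible representations have bounded dimension. They are exactly those containing an open quantum subgroup of finite index which is the dual of a locally compact group twisted by a $2$-cocycle on a finite subgroup. The same condition characterizes unimodular discrete quantum groups of type $\mathrm{I}$. This extends the theorems of Isaacs--Passman, Moore and Thoma to quantum groups. An example of a quantum group with projection shows that the twist cannot be removed and that the subgroup cannot be chosen normal. The main tool is a structure theorem for rigid \cst-tensor categories with simple objects of bounded dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is about building quantum groups out of abelian and finite pieces. Extensions of locally compact quantum groups were defined by Vaes and Vainerman in \cite{VV}. Kasprzak and So{\l}tan showed in \cite{KS} that they are much scarcer than classical intuition suggests: even the quantum analogs of semidirect products tend to lack the required normal subgroup. It is therefore unclear what becomes of the classical theorems which recognize an extension from representation theory. The basic theorem of this kind says that the irreducible representations of a locally compact group have bounded dimension if and only if the group is an extension of a finite group by an abelian one. It is due to Isaacs and Passman \cite{IP} in the discrete case and to Moore \cite{Moore} in general. Thoma \cite{Thoma} proved that for discrete groups it is enough to assume that the group is of type $\mathrm{I}$.

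Both results have been studied for quantum groups. Krajczok and So{\l}tan \cite{KrS} proved that a compact quantum group with representations of bounded degree is of Kac type. Banica and Chirvasitu \cite{BC} took up the problem of a quantum Thoma theorem and constructed matrix models for discrete quantum groups under suitable assumptions of virtual abelianity. As far as we know, no general structure theorem was available in either case, nor a uniform one for finite quantum groups.

We solve the problem for arbitrary locally compact quantum groups. Call a quantum group \emph{twisted abelian} if it is obtained from the dual of a locally compact group by twisting with a $2$-cocycle living on a finite subgroup $E$. Theorem \ref{main} says that \emph{the irreducible representations of $\GG$ have bounded dimension if and only if $\GG$ has a twisted abelian open subgroup of finite index}. The index and the order of $E$ are controlled by the bound on dimensions alone, so the result has content also for finite quantum groups. Theorem \ref{thoma} says that \emph{a unimodular discrete quantum group is of type $\mathrm{I}$ if and only if it has such a subgroup}. The twist is necessary and the subgroup need not be normal. Thus the phenomenon found in \cite{KS} is an unavoidable part of the answer.

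The proof rests on Theorem \ref{catThm}: a rigid \cst-tensor category has simple objects of bounded dimension if and only if it is Morita equivalent to a group-graded extension of a fusion category. We obtain it by minimizing a numerical invariant of Q-systems, in the spirit of Schlichting's theorem on uniformly commensurable subgroups \cite{Sch}, and then adapting Schur's transfer argument to tensor categories.

Section \ref{Prel} fixes notation and lists the results we quote. The theorem on tensor categories is proved in Section \ref{catSect} and applied to compact quantum groups in Section \ref{cptSect}. Section \ref{mainSect} reduces the general case to the compact one, and Section \ref{thomaSect} treats discrete quantum groups of type $\mathrm{I}$. The examples are in Section \ref{examplesSect}.

\section{Preliminaries}\label{Prel}

\subsection{Locally compact quantum groups}\label{lcqgs}

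We use the theory of \cite{kv} with the notation of \cite{KS}. In particular $W^\GG\in\Linf(\hh{\GG})\vtens\Linf(\GG)$ is the right regular representation. We write $\Lone(\GG)=\Linf(\GG)_*$, and $S=R\comp\tau_{-i/2}$ is the antipode. If $\hh{\sigma}$ denotes the modular group of the right Haar weight of $\hh{\GG}$, then
\begin{equation}\label{modular}
(\hh{\tau}_t\tens\tau_t)W^\GG=W^\GG=(\hh{R}\tens R)W^\GG,\qquad
\Delta_{\hh{\GG}}\comp\hh{\sigma}_t=(\hh{\sigma}_t\tens\hh{\tau}_{-t})\comp\Delta_{\hh{\GG}}.
\end{equation}
Both $\hh{\sigma}$ and $\hh{\tau}$ restrict to pointwise norm continuous automorphism groups of $\C_0(\hh{\GG})$.

A \emph{representation} of $\GG$ is a unitary $U\in\B(\sH)\vtens\Linf(\GG)$ with $(\id\tens\Delta_\GG)U=U_{12}U_{13}$. A non-degenerate representation $\pi$ of $\C_0(\hh{\GG})$ gives the representation $U_\pi=(\pi\tens\id)W^\GG$. The tensor product $U_\pi\tens U_\rho=(U_\pi)_{13}(U_\rho)_{23}$ corresponds, up to equivalence, to $(\rho\tens\pi)\comp\Delta_{\hh{\GG}}$. If the trivial representation is of the form $U_\pi$, then $\hh{\GG}$ is co-amenable and all representations are of this form (\cite{BT}). We say that $\GG$ has \emph{degree at most $n$} if all its irreducible representations have dimension at most $n$, and \emph{bounded degree} if this holds for some $n$.

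For a finite dimensional $U$ let $\Cf(U)$ be the span of its matrix coefficients. We have $(\id\tens S)U=U^*$. The matrix coefficients of pairwise inequivalent finite dimensional irreducible representations are linearly independent.

\begin{lemma}\label{coef}
Let $U,U',U''$ be finite dimensional representations with $U$ irreducible. If there is a non-zero intertwiner from $U\tens U'$ to $U''$, then the intersection of $\Cf(U)$ with the span of $\Cf(U'')\Cf(U')^*$ has dimension at least $\dim U$.
\end{lemma}

\begin{proof}
The intertwiner $T$ satisfies $(T\tens\I)U_{13}=U''(T\tens\I){U'_{23}}^*$. Choose vectors $\zeta,\eta$ for which the functional $\xi\mapsto\langle\zeta|T(\xi\tens\eta)\rangle$ is non-zero and write it as $\langle\xi_0|\,\cdot\,\rangle$. Then $(\omega_{\xi_0,\xi}\tens\id)U$ lies in the span of $\Cf(U'')\Cf(U')^*$ for every $\xi$.
\end{proof}

A \cst-algebra is \emph{$n$-subhomogeneous} if its irreducible representations have dimension at most $n$. By the Amitsur--Levitzki theorem this means that it satisfies the standard polynomial identity of degree $2n$, so the property passes to subalgebras, products and weak closures. A \cst-algebra satisfying any polynomial identity is subhomogeneous. A von Neumann algebra is finite of type $\mathrm{I}$ if and only if it is a product of subhomogeneous ones.

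\subsection{Open quantum subgroups}\label{open}

By \cite{KKS}, open quantum subgroups $\HH$ of $\GG$ correspond to non-zero central projections $z\in\Linf(\GG)$ which are \emph{group-like}, i.e.
\[
\Delta_\GG(z)(\I\tens z)=z\tens z=\Delta_\GG(z)(z\tens\I).
\]
Here $\Linf(\HH)=z\Linf(\GG)$ and $\Delta_\HH=(z\tens z)\Delta_\GG(\cdot)$. We have $R(z)=z$, and the left coideal
\[
\Linf(\GG/\HH)=\bigl\{x\in\Linf(\GG)\st\Delta_\GG(x)(\I\tens z)=x\tens z\bigr\}
\]
is the weak closure of $\bigl\{(\omega\tens\id)\Delta_\GG(z)\st\omega\in\Lone(\GG)\bigr\}$ (\cite[Section 3]{KKS}, cf.~\cite{FK}). Its dimension is the \emph{index} of $\HH$.

\subsection{Twisted abelian quantum groups}\label{twist}

A \emph{$2$-cocycle} for a comultiplication $\Delta$ is a unitary $\Omega$ such that $(\Omega\tens\I)(\Delta\tens\id)(\Omega)=(\I\tens\Omega)(\id\tens\Delta)(\Omega)$. If $\Omega\in\Linf(\GG)\vtens\Linf(\GG)$ is a $2$-cocycle for $\Delta_\GG$, then $\Linf(\GG)$ with $\Omega\Delta_\GG(\cdot)\Omega^*$ is again a locally compact quantum group (\cite{DC}).

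The cocommutative locally compact quantum groups are the duals of locally compact groups $L$. They are given by the group von Neumann algebra $\vN(L)$ with $\Delta_0(g)=g\tens g$, and $L$ is the set of all group-like unitaries in $\vN(L)$. We put $\Delta_\Omega=\Omega\Delta_0(\cdot)\Omega^*$.

\begin{definition}
A quantum group is \emph{twisted abelian} if it is isomorphic to $\hh{L}_\Omega=(\vN(L),\Delta_\Omega)$, where $L$ is a locally compact group and $\Omega\in\CC[E]\tens\CC[E]$ is a $2$-cocycle for $\Delta_0$, with $E$ a finite subgroup of $L$.
\end{definition}

\begin{lemma}\label{twistLem}
A twisted abelian quantum group has bounded degree.
\end{lemma}

\begin{proof}
View elements of $\Lone(\hh{L}_\Omega)$ as functions on $L$. Each $\CC[EgE]$ is a subcoalgebra for $\Delta_\Omega$, so restriction to $EgE$ is a homomorphism into an algebra of dimension at most $|E|^2$. These homomorphisms separate points. Hence $\Lone(\hh{L}_\Omega)$ satisfies the standard identity of degree $|E|^2+1$. In an irreducible representation on $\sH$ its image is weakly dense in $\B(\sH)$, so $\B(\sH)$ satisfies the same identity.
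\end{proof}

\subsection{Tensor categories and Q-systems}\label{cats}

By a \emph{tensor category} we mean a rigid \cst-tensor category with simple unit $\I$, direct sums and subobjects (\cite[Chapter 2]{NT}). We write $\Irr(\cC)$ for the set of classes of simple objects and $\Inv(\cC)$ for the group of invertible ones. Further, $d$ is the intrinsic dimension, $\Tr$ is the trace with $\Tr(\id_X)=d(X)$, and $N_{XY}^Z$ is the multiplicity of $Z$ in $X\tens Y$.

The \emph{adjoint subcategory} $\cC_\ad$ is generated by the objects $X\tens\bb{X}$ with $X$ simple. It is the neutral component of the universal grading (\cite{GN}). This means that there are a group $P$ and a map $\partial\colon\Irr(\cC)\to P$ such that $\partial^{-1}(e)=\Irr(\cC_\ad)$ and $\partial Z=\partial X\,\partial Y$ whenever $Z\subset X\tens Y$.

By an \emph{algebra} in $\cC$ we mean a Q-system $Q$ with $\dim\Hom(\I,Q)=1$. Isomorphisms of algebras are not required to be unitary. We use the following standard facts (see \cite{BKLR}).
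\begin{itemize}
\item[(Q1)] Categories of modules and bimodules are semisimple, and $d(Y\tens_QY')=d(Y)d(Y')/d(Q)$.
\item[(Q2)] If $Y$ is a simple right $Q$-module, then $Q_Y=Y\tens_Q\bb{Y}$ is an algebra and $Y$ is an invertible $Q_Y$-$Q$-bimodule with inverse $\bb{Y}$.
\item[(Q3)] The $Q$-bimodules form a tensor category ${}_Q\cC_Q$ with dimension function $d(Y)/d(Q)$. Such categories are said to be \emph{Morita equivalent} to $\cC$.
\item[(Q4)] A unital subobject of $Q$ closed under multiplication and conjugation is an algebra.
\end{itemize}
For a compact quantum group $\KK$, the algebras in $\Rep(\KK)$ are the finite dimensional \cst-algebras with an ergodic action of $\KK$.

\section{Tensor categories of bounded dimension}\label{catSect}

\begin{theorem}\label{catThm}
The simple objects of a tensor category $\cC$ have bounded dimension if and only if there is an algebra $Q$ such that for $\cD={}_Q\cC_Q$ the set $\Irr(\cD_\ad)$ is finite. If $d(X)\leq n$ for all $X\in\Irr(\cC)$, then $Q$ can be chosen so that $d(Q)\leq n^2$, the simple objects of $\cD$ have dimension at most $n^2$, and $|\Irr(\cD_\ad)|$ is bounded in terms of $n$ only.
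\end{theorem}

The Morita equivalence cannot be omitted, as the adjoint subcategory of $\Rep(\mathrm{O}(2))$ is infinite. We begin the proof with an effective form of a known finiteness result (cf.~\cite{IK}).

\begin{lemma}\label{rigid}
Up to isomorphism there are at most $2^{d(Z)^3}$ algebras with a given underlying object $Z$.
\end{lemma}

\begin{proof}
The space $\Hom(Z\tens Z,Z)$ has dimension $k\leq d(Z)^3$. The associative multiplications form a subvariety defined by quadratic equations, which by B\'ezout's inequality has at most $2^k$ irreducible components. A tangent vector at the multiplication of an algebra $Q$ is a Hochschild $2$-cocycle. Since $Q$-bimodules are semisimple, it is a coboundary, i.e.~it is tangent to the orbit of $\mathrm{Aut}(Z)$. Hence this orbit is open and its closure is a component. Distinct orbits give distinct components.
\end{proof}

\begin{proposition}\label{descent}
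Assume that $d(X)\leq n$ for all $X\in\Irr(\cC)$. Then there is an algebra $Q$ with $d(Q)\leq n^2$ such that the simple objects of $\cD={}_Q\cC_Q$ have dimension at most $n^2$ and the number of orbits of the right action of $\Inv(\cD)$ on $\Irr(\cD)$ is bounded in terms of $n$.
\end{proposition}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $n$. For an algebra $Q$ put
\[
s(Q)=\sup_Y d(Q_Y)=\sup_Y\frac{d(Y)^2}{d(Q)},
\]
where $Y$ runs over simple right $Q$-modules. Then $d(Q)\leq s(Q)$ and $s(\I)\leq n^2$, while (Q1) and (Q2) give $s(Q_Y)=s(Q)$. Choose $Q$ such that $s(Q)\leq n^2$ and
\begin{equation}\label{minimal}
s(Q')>s(Q)-1\quad\text{for every algebra }Q'.
\end{equation}
We claim that the algebras $Q_Y$ fall into a bounded number of isomorphism classes.

Call the set of simple subobjects of an algebra its \emph{support}. An algebra of dimension at most $n^2$ has support of size at most $n^2$, and by Lemma \ref{rigid} the number of such algebras with a given support is bounded. So it suffices to bound the number of supports of the $Q_Y$. By the sunflower lemma of Erd\H{o}s and Rado (\cite{ER}) it is enough to bound the number $r$ of algebras $Q_1,\dotsc,Q_r$ of the form $Q_Y$ whose supports are $\Sigma\sqcup T_1,\dotsc,\Sigma\sqcup T_r$, with $T_i$ non-empty and pairwise disjoint.

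Suppose that $r$ is large. The set $\Sigma$ contains $\I$ and is closed under conjugation. The products $Z\tens Z'$ with $Z,Z'\in\Sigma$ have at most $n^4$ simple subobjects altogether. We discard those $i$ for which $T_i$ contains one of them. For the remaining $i$ write $Q_i=Q_i'\oplus Q_i''$, with summands supported in $\Sigma$ and $T_i$. By (Q4), $Q_i'$ is an algebra. It has a complement in $Q_i$ as a $Q_i'$-bimodule, and this complement can only be $Q_i''$. By Lemma \ref{rigid}, once $r$ exceeds a bounded number, more than $n^6$ of the $Q_i'$ are isomorphic to a single algebra $Q'$. We identify them with $Q'$.

Let $Y$ be any simple right $Q'$-module. It is a quotient of $X\tens Q'$ for some simple $X$, so $d(Y)\leq n^3$ and $\bb{Y}\tens Y$ has at most $n^6$ simple subobjects. Pick $i$ with $Q_i'=Q'$ such that $T_i$ contains none of them. Then $\Hom(Y,Y\tens Q_i'')=0$, and therefore the induced module $Y_i=Y\tens_{Q'}Q_i$ satisfies
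\[
\End_{Q_i}(Y_i)=\Hom_{Q'}\bigl(Y,Y\oplus(Y\tens_{Q'}Q_i'')\bigr)=\CC.
\]
Thus $Y_i$ is simple and $d(Y_i)^2/d(Q_i)\leq s(Q_i)=s(Q)$. Since $d(Q')\leq d(Q_i)-1$ and $d(Q_i)\leq s(Q)$, we get from (Q1)
\[
\frac{d(Y)^2}{d(Q')}=\frac{d(Y_i)^2}{d(Q_i)}\cdot\frac{d(Q')}{d(Q_i)}\leq s(Q)\Bigl(1-\frac{1}{s(Q)}\Bigr)=s(Q)-1.
\]
As $Y$ was arbitrary, this contradicts \eqref{minimal}. The claim is proved.

Now let $V_1,\dotsc,V_k$ be simple right $Q$-modules realizing all the isomorphism classes of the $Q_Y$, with $k$ bounded. Note that $d(V_j)^2\leq s(Q)d(Q)\leq n^4$. If $Q_Y\cong Q_{V_j}$, then $\ell=\bb{V_j}\tens_{Q_{V_j}}Y$ is an invertible $Q$-bimodule and $Y\cong V_j\tens_Q\ell$. Every simple bimodule is a quotient of some $Q\tens Y\cong(Q\tens V_j)\tens_Q\ell$. The dimension of $Q\tens V_j$ in $\cD$ is $d(V_j)\leq n^2$. Hence simple objects of $\cD$ have dimension at most $n^2$ and form at most $kn^2$ orbits.
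\end{proof}

The second step is an analog of Schur's theorem that a group with center of finite index has finite commutator subgroup. To define a transfer map we need an averaging identity of the kind used in proofs of Ocneanu rigidity. For simple $X,U,V$ put
\[
\kappa_X(U,V)=N_{XV}^U\,\frac{d(U)d(V)}{d(X)},
\]
and let $P_U$ denote the projection onto the $U$-isotypic component of any object.

\begin{lemma}\label{marginals}
Let $X,Y,Z$ be simple and let $q\in\End(X\tens Y)$ be a projection onto a copy of $Z$. For simple $U,V,W$ define
\[
\mu(U,V,W)=\frac{d(W)}{d(Z)}\Tr\bigl((q\tens\id_W)P_U(\id_X\tens P_V)\bigr),
\]
the trace being taken on $X\tens Y\tens W$. Then
\[
\sum_V\mu(U,V,W)=\kappa_Z(U,W),\quad\sum_U\mu(U,V,W)=\kappa_Y(V,W),\quad\sum_W\mu(U,V,W)=\kappa_X(U,V).
\]
\end{lemma}

\begin{proof}
The first formula is immediate. The second holds because the partial trace of $q$ over $X$ is the scalar $d(Z)/d(Y)$.

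For the third let $r\colon\I\to\bb{Y}\tens Y$ and $\bar{r}\colon\I\to Y\tens\bb{Y}$ be a standard solution of the conjugate equations. Let $s_\alpha\colon V\to Y\tens W$ be isometries with $\sum_\alpha s_\alpha s_\alpha^*=P_V$. The morphisms $t_\alpha=(r^*\tens\id)(\id\tens s_\alpha)$ form a basis of $\Hom(\bb{Y}\tens V,W)$, and
\[
t_\alpha t_\beta^*=\delta_{\alpha\beta}\frac{d(V)}{d(W)}\id_W,\qquad s_\alpha=(\id_Y\tens t_\alpha)(\bar{r}\tens\id_V).
\]
It follows that $\sum_{W,\alpha}d(W)t_\alpha^*t_\alpha=d(V)\id_{\bb{Y}\tens V}$. Substitute $P_U(\id\tens P_V)=\sum_\alpha(\id\tens s_\alpha)P_U(\id\tens s_\alpha^*)$ in the definition of $\mu$ and use the trace property. This gives
\[
\sum_W\mu(U,V,W)=\frac{d(V)}{d(Z)}\Tr\Bigl(\bigl((\id_X\tens\bar{r}^*)(q\tens\id_{\bb{Y}})(\id_X\tens\bar{r})\tens\id_V\bigr)P_U\Bigr)
=\frac{d(V)}{d(Z)}\cdot\frac{d(Z)}{d(X)}N_{XV}^Ud(U).\qedhere
\]
\end{proof}

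\begin{proposition}\label{schur}
Let $\cD$ be a tensor category such that the right action of $\Inv(\cD)$ on $\Irr(\cD)$ has finitely many orbits. Then $\Irr(\cD_\ad)$ is finite. Its cardinality is bounded in terms of the number of orbits and the largest dimension of a simple object.
\end{proposition}

\begin{proof}
Put $I=\Irr(\cD_\ad)$ and $\Gamma=\Inv(\cD_\ad)$. Let $\Sigma$ be the set of simple subobjects of all $X\tens\bb{X}$ with $X\in\Irr(\cD)$. It is finite, because $X\tens\bb{X}$ depends only on the orbit of $X$. It is also invariant under $Z\mapsto\ell\tens Z\tens\bb{\ell}$ for $\ell\in\Gamma$. Since $\Sigma$ generates $\cD_\ad$, every element of $I$ has a finite orbit under this conjugation action.

Join $W,W'\in I$ if $W'\subset Z\tens W$ for some $Z\in\Sigma$. This makes $I$ a connected locally finite graph on which $\Gamma$ acts from the right. If $W'\cong W\tens\ell$ with $\ell\in\Inv(\cD)$, then $\ell\subset\bb{W}\tens W'$. So the action has finitely many orbits and finite stabilizers, and $\Gamma$ is finitely generated. The elements of $\Gamma$ which commute with its generators and with a set of orbit representatives form a central subgroup of finite index. Hence $\Gamma$ has a subgroup $\Lambda\cong\ZZ^k$ of finite index which commutes with all of $I$. Being torsion free, $\Lambda$ acts freely on $I$. We must show that $k=0$.

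Choose $f\colon I\to\ZZ^k$ with $f(W\tens\ell)=f(W)+\ell$ for $\ell\in\Lambda$. Define the transfer of $X\in I$ by the finite sum
\[
\phi(X)=\sum_{(U,V)\in(I\times I)/\Lambda}\kappa_X(U,V)\bigl(f(U)-f(V)\bigr)\in\RR^k.
\]
Let $Z\subset X\tens Y$ and let $\mu$ be as in Lemma \ref{marginals}. Then $\mu$ is invariant under the diagonal right action of $\Lambda$. Multiply the identity
\[
f(U)-f(W)=\bigl(f(U)-f(V)\bigr)+\bigl(f(V)-f(W)\bigr)
\]
by $\mu(U,V,W)$ and sum over $I^3/\Lambda$. By the lemma,
\begin{equation}\label{additive}
\phi(Z)=\phi(X)+\phi(Y)\quad\text{whenever }Z\subset X\tens Y.
\end{equation}

Take $Z\in\Sigma$, say $Z\subset X\tens\bb{X}$. Then $X\subset Z\tens X$, so $X\subset Z^{\tens j}\tens X$ for all $j\geq1$. Thus $Z^{\tens j}$ has a simple subobject in $\Sigma$, and $j\phi(Z)$ lies in the finite set $\phi(\Sigma)$. Therefore $\phi$ vanishes on $\Sigma$, and by \eqref{additive} on $I$. On the other hand, $\ell\in\Lambda$ commutes with $I$, so $\phi(\ell)=\bigl(\sum_{V\in I/\Lambda}d(V)^2\bigr)\ell$. Hence $k=0$ and $I$ is finite.

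Suppose the last assertion fails for a sequence $(\cD_j)$ with uniformly bounded dimensions and numbers of orbits. Form the ultraproduct along a free ultrafilter. Its objects are sequences of objects of bounded dimension, and its morphism spaces are Banach space ultraproducts. This is a tensor category whose simple objects and fusion rules are the ultraproducts of those of the $\cD_j$. By the first part, its adjoint subcategory has finitely many simple objects $(W^1_j)_j,\dotsc,(W^m_j)_j$. For almost every $j$ the set $\{W^1_j,\dotsc,W^m_j\}$ is then closed under fusion and contains all simple subobjects of all $X\tens\bb{X}$ with $X\in\Irr(\cD_j)$. So $|\Irr((\cD_j)_\ad)|\leq m$ for almost every $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{catThm}]
One implication and the bounds follow from Propositions \ref{descent} and \ref{schur}. Conversely, assume that $\Irr(\cD_\ad)$ is finite. For $Y\in\Irr(\cD)$ the multiplicity of $Z$ in $Y\tens_Q\bb{Y}$ is at most the dimension of $Z$, so dimensions in $\cD$ are bounded. Every simple object of $\cC$ is contained in a simple bimodule, and (Q3) finishes the proof.
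\end{proof}

\section{Compact quantum groups of bounded degree}\label{cptSect}

We now turn the grading provided by Theorem \ref{catThm} into a quantum subgroup. The cocycle will come from a graded matrix algebra, much as in Movshev's description of twists of finite groups (\cite{Mov}).

\begin{theorem}\label{cptThm}
Let $\KK$ be a compact quantum group of degree at most $n$ and let $\cA=\Pol(\KK)$. Then there exist a discrete group $L_0$, a subgroup $E\subset L_0$ with $|E|\leq n^4$, a $2$-cocycle $\Omega\in\CC[E]\tens\CC[E]$ and a surjective Hopf $*$-algebra map
\[
\theta\colon\cA\longrightarrow\bigl(\CC[L_0],\Delta_\Omega\bigr)
\]
with kernel $(\I-z)\cA$ for a central group-like projection $z\in\cA$. Moreover $\Delta_\KK(z)\in\cA\tens\sL$ for a $*$-subalgebra $\sL\subset\cA$ whose dimension is bounded in terms of $n$.
\end{theorem}

\begin{proof}
By \cite{KrS}, $\KK$ is of Kac type, so in $\cC=\Rep(\KK)$ the intrinsic dimension is the ordinary one. We view objects of $\cC$ as right $\cA$-comodules. Let $Q$ and $\cD$ be given by Theorem \ref{catThm} and let $P$ be the universal grading group of $\cD$. Every object of $\cD$ is a direct sum of homogeneous components indexed by $P$, and morphisms of $\cD$ preserve these components.

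\emph{Step 1: a graded algebra.} Let $N$ be the left $Q$-module $Q$ with the scalar product given by the invariant state. Put $M=\B(N)\supset Q$, so that $\dim M\leq n^4$. For $X\in\cC$ the free bimodule on $X$ is $N\tens X\tens\bb{N}$. We identify it with $M\tens X$ via $\xi\tens x\tens\bb{\eta}\mapsto|\xi\rangle\langle\eta|\tens x$. Then $Q$ acts by left and right multiplication on $M$. In this way $M\tens X$ is $P$-graded, naturally in $X$.

The inclusion $Q\to M$ is a morphism of $\cD$. So is the multiplication
\[
(M\tens X)\tens_Q(M\tens Y)\longrightarrow M\tens(X\tens Y),
\]
because it is induced by the evaluation $\bb{N}\tens_QN\to\I$. The map $\bb{m\tens x}\mapsto m^*\tens\bb{x}$ identifies the conjugate of the bimodule $M\tens X$ with $M\tens\bb{X}$. Thus the unit has degree $e$, degrees multiply under products, and adjoints have inverse degrees. In particular $M$ is a graded $*$-algebra with $Q\subset M_e$.

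The comodule $(\cA,\Delta_\KK)$ is a union of objects of $\cC$. Its unit, its multiplication and the map $\bb{\cA}\ni\bb{x}\mapsto x^*\in\cA$ are comodule maps. Hence the ordinary tensor product $M\tens\cA$ is a $P$-graded $*$-algebra. On any graded space we write $\beta$ for the coaction of $(\CC[P],\Delta_0)$ given by $\beta(a)=a\tens g$ for $a$ of degree $g$.

\emph{Step 2: the cocycle.} Let $p$ be a minimal projection of $M_e$ and put $B=pMp$. This is a full matrix algebra with $B_e=\CC p$. A non-zero homogeneous element of $B$ is therefore a multiple of a unitary. So $E=\{g\st B_g\neq0\}$ is a subgroup of $P$, and $|E|\leq n^4$. The unital $*$-homomorphism $\beta\colon B\to B\tens\CC[E]$ is implemented by a unitary $v\in B\tens\CC[E]$:
\[
\beta(b)=v(b\tens\I)v^*.
\]
We may assume that $(\id\tens\eps)v=p$. The unitaries $v_{12}v_{13}$ and $(\id\tens\Delta_0)v$ implement the same map on $B$, so
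\begin{equation}\label{vOmega}
(\id\tens\Delta_0)v=v_{12}v_{13}(p\tens\Omega)
\end{equation}
for a unitary $\Omega\in\CC[E]\tens\CC[E]$. Applying $\Delta_0$ to the second and to the third leg of \eqref{vOmega} shows that $\Omega$ is a $2$-cocycle.

\emph{Step 3: the map $\theta$.} Every $B$-bimodule has the form $B\tens X$, where $p\tens X$ is the space of central vectors. Suppose that the bimodule is graded. For $x\in X$ the element $v_{13}^*\beta(p\tens x)v_{13}$ commutes with $B$. Hence there is a map $\delta_X\colon X\to X\tens\CC[P]$ such that
\begin{equation}\label{delta}
\beta(b\tens x)=v_{13}\bigl(b\tens\delta_X(x)\bigr)v_{13}^*.
\end{equation}
From \eqref{delta} and \eqref{vOmega} we get
\[
\begin{split}
(\beta\tens\id)\beta(b\tens x)&=v_{13}v_{14}\bigl(b\tens(\delta_X\tens\id)\delta_X(x)\bigr)v_{14}^*v_{13}^*,\\
(\id\tens\Delta_0)\beta(b\tens x)&=v_{13}v_{14}\bigl(b\tens(\id\tens\Delta_\Omega)\delta_X(x)\bigr)v_{14}^*v_{13}^*.
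\end{split}
\]
Consequently \eqref{delta} is an equivalence between graded $B$-bimodules and comodules over $(\CC[P],\Delta_\Omega)$. Bimodules supported in $E$ correspond to comodules over $\CC[E]$.

Apply this to $B\tens X=p(M\tens X)p$, for $X\in\cC$ and for $X=\cA$. By Step 1, $\delta_\cA$ is a unital $*$-homomorphism. Put $\theta=(\eps\tens\id)\comp\delta_\cA$. If $\alpha_X\colon X\to X\tens\cA$ is the comodule structure of $X$, then its slices $X\to\cA$ are comodule maps, and naturality gives
\[
\delta_X=(\id\tens\theta)\comp\alpha_X.
\]
For $X=\cA$ this shows that $\theta\colon\cA\to(\CC[P],\Delta_\Omega)$ is a map of Hopf $*$-algebras.

\emph{Step 4: the image.} Let $X_0=\bb{N}\tens_QN\in\cC$. Then $M\tens X_0\cong M\tens_QM$ as graded $M$-bimodules, so $B\tens X_0\cong pM\tens_QMp$. Let $(e_{ij})$ be matrix units of the simple summand of $M_e$ containing $p=e_{11}$. Since $Q\subset M_e$, the formula $a\tens b\mapsto\sum_iae_{i1}\tens e_{1i}b$ defines a surjection of graded $B$-bimodules
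\[
pM\tens_QMp\longrightarrow B\tens B.
\]
A simple graded bimodule supported in $E$ has a non-zero vector of degree $e$, so it is a quotient of $B\tens B$. Hence every simple comodule over the cosemisimple coalgebra $(\CC[E],\Delta_\Omega)$ is a quotient of $(X_0,\delta_{X_0})$. It follows that $\CC[E]\subset\theta(\cA)$.

In particular $\Omega\in\theta(\cA)\tens\theta(\cA)$, so the $*$-algebra $\theta(\cA)$ is also a subcoalgebra for $\Delta_0$. Therefore $\theta(\cA)=\CC[L_0]$ for a subgroup $L_0$ of $P$ containing $E$.

\emph{Step 5: the kernel.} The set $\sL=\{x\in\cA\st\delta_\cA(x)=x\tens\I\}$ is a unital $*$-subalgebra with $\Delta_\KK(\sL)\subset\cA\tens\sL$. It is the sum of its intersections with the spaces $\Cf(X)$, $X\in\Irr(\cC)$. For $x\in\sL$ the element $p\tens x$ has degree $e$ by \eqref{delta}. So if $\sL\cap\Cf(X)\neq0$, the free bimodule on $X$ contains some $Y\in\Irr(\cD_\ad)$, and then $X\subset Y$ in $\cC$. The number and the dimensions of these $Y$ are bounded in terms of $n$. Hence so is $\dim\sL$.

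Thus $\sL$ is a finite dimensional \cst-algebra, on which $\theta=\eps(\cdot)\I$. Let $z\in\sL$ be the support of the character $\eps|_\sL$. Then $\theta(z)=\I$. Let $h$ and $h_0$ be the Haar states of $\cA$ and $\theta(\cA)$. The map $\Phi=(\id\tens h_0)\comp\delta_\cA$ is an $\sL$-bimodule projection onto $\sL$ with $h\comp\Phi=h$. For $x\in\ker\theta$ we have
\[
\Phi(zx^*xz)=\eps\bigl(\Phi(x^*x)\bigr)z=h_0\bigl(\theta(x^*x)\bigr)z=0.
\]
Since $h$ is faithful on $\cA$, this gives $xz=0$. So $\ker\theta=\cA(\I-z)$. This is a self-adjoint two-sided ideal preserved by the antipode, so $z$ is central and $S(z)=z$. Finally, $\Delta_\KK(z)-z\tens\I\in\cA\tens\ker\theta$ means that $\Delta_\KK(z)(\I\tens z)=z\tens z$. Applying the antipode yields the other relation.
\end{proof}

\section{Locally compact quantum groups of bounded degree}\label{mainSect}

The reduction to the compact case goes through the quantum Bohr compactification of \cite{Bohr}. The point which needs proof is that the span of matrix coefficients is closed under adjoints.

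\begin{proposition}\label{bohr}
Let $\GG$ be a locally compact quantum group such that $\Linf(\hh{\GG})$ is $n$-subhomogeneous. Then $\GG$ has degree at most $n$, its scaling group is trivial and $\hh{\GG}$ is co-amenable. The coefficients of finite dimensional representations of $\GG$ span a weakly dense $*$-subalgebra of $\Linf(\GG)$, which is $\Pol(\KK)$ for a compact quantum group $\KK$ of degree at most $n$.
\end{proposition}

\begin{proof}
We will use the following remark twice. If a continuous path of finite dimensional representations of a \cst-algebra meets only finitely many equivalence classes, then its class is constant, because its character is.

Let $\rho$ be an irreducible representation of $\C_0(\hh{\GG})$. It is contained in the restriction of an irreducible representation $\tilde{\rho}$ of the \cst-algebra $\Linf(\hh{\GG})$, and $\dim\tilde{\rho}\leq n$. As $\Linf(\hh{\GG})$ is finite, each $\hh{\sigma}_t$ is inner. So all $\rho\comp\hh{\sigma}_t$ are contained in the restriction of $\tilde{\rho}$, and hence $\rho\comp\hh{\sigma}_t\cong\rho$.

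Now let $\pi$ be any irreducible representation of $\C_0(\hh{\GG})$. The previous paragraph applies to $\rho$ and to the components of $(\rho\tens\pi)\comp\Delta_{\hh{\GG}}$. Thus \eqref{modular} gives
\[
U_{\pi\comp\hh{\tau}_t}\tens U_\rho\cong U_\pi\tens U_\rho,\qquad t\in\RR.
\]
By Lemma \ref{coef} all the spaces $\Cf(U_{\pi\comp\hh{\tau}_t})$ intersect a fixed finite dimensional space non-trivially. By linear independence only finitely many classes occur, so $\pi\comp\hh{\tau}_t\cong\pi$.

It follows that $\Cf(U_\pi)$ is $\tau$-invariant, and therefore
\[
\Cf(U_\pi)^*=S\bigl(\Cf(U_\pi)\bigr)=R\bigl(\Cf(U_\pi)\bigr)=\Cf(U_{\pi^c}),
\]
where $\pi^c$ is the transpose of $\pi\comp\hh{R}$. Hence the span $\cA$ of all $\Cf(U_\pi)$ is a $*$-algebra. It is unital because $U_\pi$ is unitary. By linear independence the trivial representation is one of the $U_\pi$. So $\hh{\GG}$ is co-amenable, and the $U_\pi$ exhaust the irreducible representations of $\GG$.

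Being spanned by coefficients of finite dimensional unitary representations, the $*$-bialgebra $\cA$ equals $\Pol(\KK)$ for a compact quantum group $\KK$ whose irreducible representations are the $U_\pi$ (\cite[Section 1.6]{NT}). If $\omega\in\Lone(\GG)$ vanishes on $\cA$, then $(\id\tens\omega)W^\GG$ is killed by all $\pi$, so $\omega=0$. Thus $\cA$ is weakly dense. By \cite{KrS} we have $S^2=\id$ on $\cA$. Hence $\tau$ is trivial on each $\Cf(U_\pi)$, and so on $\Linf(\GG)$.
\end{proof}

\begin{lemma}\label{finiteIndex}
Let $\HH$ be an open subgroup of finite index in $\GG$. If $\HH$ has bounded degree, then so does $\GG$.
\end{lemma}

\begin{proof}
Let $z$ be the projection defining $\HH$ and let $\sL=\Linf(\GG/\HH)$. For $\omega\in\Lone(\GG)$ write $\Psi_\omega=(\omega\tens\id)\comp\Delta_\GG|_\sL$. Every element of $\sL$ has the form $\Psi_\omega(z)$. If $\Psi_\omega(z)=0$, then $\omega$ vanishes on the slices $(\id\tens\omega')\Delta_\GG(z)$. These fill $R(\sL)$, so $\omega(\I)=0$. Hence
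\[
m\bigl(\Psi_\omega(z)\bigr)=\omega(\I)
\]
defines a hermitian functional $m$ on $\sL$. It satisfies $m(z)=1$ and $m\comp\Psi_\omega=\omega(\I)m$. By uniqueness of the Jordan decomposition, $m_+\comp\Psi_\omega=m_+$ for every normal state $\omega$. Evaluating at $z$ gives $m_+=m_+(z)m$ with $m_+(z)\geq1$. So $m$ is positive.

Let $U$ be an irreducible representation of $\GG$ on $\sH$, and let $T$ be a non-zero projection commuting with its restriction $U(\I\tens z)$ to $\HH$. Then $\alpha(T)=U(T\tens\I)U^*$ lies in $\B(\sH)\tens\sL$. By invariance of $m$, the operator $T'=(\id\tens m)\alpha(T)$ commutes with $U$, so it is a scalar. Moreover
\[
T'\geq(\id\tens m)\bigl(\alpha(T)(\I\tens z)\bigr)=T,
\]
so $T'\geq1$. Thus a family of mutually orthogonal projections of this kind has at most $m(\I)$ members. The restriction of $U$ to $\HH$ is therefore a sum of at most $m(\I)$ irreducible representations.
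\end{proof}

\begin{theorem}\label{main}
Let $\GG$ be a locally compact quantum group. Then the following are equivalent:
\begin{enumerate}
\item\label{main1} the irreducible representations of $\GG$ have bounded dimension,
\item\label{main2} $\Linf(\hh{\GG})$ is subhomogeneous,
\item\label{main3} $\GG$ has an open subgroup of finite index which is twisted abelian.
\end{enumerate}
If $\GG$ has degree at most $n$, then the subgroup in \eqref{main3} can be chosen so that its index is bounded in terms of $n$ only and its cocycle lives on a group of order at most $n^4$.
\end{theorem}

\begin{proof}
If $\GG$ has degree at most $n$, then $\C_0(\hh{\GG})$ and its weak closure are $n$-subhomogeneous. So \eqref{main1} implies \eqref{main2}. Lemmas \ref{twistLem} and \ref{finiteIndex} show that \eqref{main3} implies \eqref{main1}.

Assume that $\Linf(\hh{\GG})$ is $n$-subhomogeneous. Let $\cA=\Pol(\KK)\subset\Linf(\GG)$ be as in Proposition \ref{bohr}, and let $z,\sL,L_0,E,\Omega$ be as in Theorem \ref{cptThm}. Since $\cA$ is weakly dense, $z$ is central in $\Linf(\GG)$ and defines an open subgroup $\HH$. By Section \ref{open} we have $\Linf(\GG/\HH)\subset\sL$, which bounds the index.

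Use $\theta$ to identify the weakly dense subalgebra $z\cA\subset\Linf(\HH)$ with $\CC[L_0]$. On it we have $\Delta_\HH=\Delta_\Omega$. Thus $\Omega^*$ is a $2$-cocycle for $\Delta_\HH$, and $\Linf(\HH)$ with $\Omega^*\Delta_\HH(\cdot)\Omega$ is a locally compact quantum group. This comultiplication agrees with $\Delta_0$ on $\CC[L_0]$, so it is cocommutative. Hence the quantum group is $(\vN(L),\Delta_0)$ for a locally compact group $L$. The elements of $E$ are group-like unitaries, so $E\subset L$ and $\HH=\hh{L}_\Omega$.
\end{proof}

\begin{remark}
If $\GG$ is classical, then $\vN(L)$ is commutative. So $L$ is abelian and $\Delta_\Omega=\Delta_0$, and we recover the theorems of Isaacs--Passman and Moore.
\end{remark}

\section{Discrete quantum groups of type I}\label{thomaSect}

For discrete quantum groups no bound on dimensions needs to be assumed.

\begin{theorem}\label{thoma}
Let $\GG$ be a discrete quantum group. Then the following are equivalent:
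\begin{enumerate}
\item\label{th1} $\GG$ is unimodular and the \cst-algebra $\C(\hh{\GG})$ is of type $\mathrm{I}$,
\item\label{th2} $\Linf(\hh{\GG})$ is finite of type $\mathrm{I}$,
\item\label{th3} $\Pol(\hh{\GG})$ satisfies a polynomial identity,
\item\label{th4} $\GG$ has a twisted abelian subgroup $\hh{L}_\Omega$ of finite index (with $L$ necessarily compact).
\end{enumerate}
\end{theorem}

\begin{proof}
If $\GG$ is unimodular, then the Haar state $h$ of $\hh{\GG}$ is a trace, so \eqref{th1} implies \eqref{th2}. A polynomial identity can be taken multilinear, and then it passes to the weak closure. So \eqref{th3} implies \eqref{th4} by Theorem \ref{main}. The same theorem and Proposition \ref{bohr} show that \eqref{th4} implies \eqref{th1}, since a discrete quantum group with trivial scaling group is unimodular.

Assume \eqref{th2} and write $\sA=\Linf(\hh{\GG})$. Choose $n$ and a central projection $q$ such that $q\sA$ is $n$-subhomogeneous and $h(q)>\frac{1}{2}$. Let $\pi$ be an irreducible representation of $\C(\hh{\GG})$ on a finite dimensional space $\sH$. The map $(\id\tens\pi)\comp\Delta_{\hh{\GG}}$ is implemented by $(\id\tens\pi)W^{\hh{\GG}}$. It therefore extends to a normal $*$-homomorphism $\alpha\colon\sA\to\sA\tens\B(\sH)$ with $(h\tens\id)\comp\alpha=h(\cdot)\I$.

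The projections $\alpha(q)$ and $q\tens\I$ both have measure greater than $\frac{1}{2}$ in the state $h\tens\mathrm{tr}$, so their product is non-zero. Hence $(\rho\tens\id)\alpha(q)\neq0$ for some irreducible representation $\rho$ of the \cst-algebra $\sA$ with $\rho(q)=\I$. The finite dimensional representation $(\rho\tens\id)\comp\alpha$ of $\sA$ then has an irreducible component $\rho'$ with $\rho'(q)=\I$. Both $\rho$ and $\rho'$ have dimension at most $n$. Restricting them to $\C(\hh{\GG})$ we get $U_{\rho'}\subset U_\pi\tens U_\rho$, and Lemma \ref{coef} gives $\dim\pi\leq n^4$.

By \eqref{th2}, finite dimensional representations separate the points of $\C(\hh{\GG})$. So this algebra satisfies the standard identity of degree $2n^4$, which proves \eqref{th3}.
\end{proof}

Unimodularity cannot be dropped from \eqref{th1}, as the dual of $\mathrm{SU}_q(2)$ shows. We also obtain a quantum version of a theorem of Kaniuth \cite{Kan}.

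\begin{corollary}
Let $\GG$ be a unimodular discrete quantum group. Then either $\Linf(\hh{\GG})$ is of type $\mathrm{II}_1$, or its type $\mathrm{I}$ part is the algebra of functions on an open subgroup of $\hh{\GG}$ whose dual satisfies the conditions of Theorem \ref{thoma}.
\end{corollary}

\begin{proof}
Let $z\neq0$ be the unit of the type $\mathrm{I}$ part. The normal $*$-homomorphism $\Delta_{\hh{\GG}}(\cdot)(z\tens z)$ takes values in a finite algebra of type $\mathrm{I}$, so its range is of type $\mathrm{I}$ and it kills $\I-z$. Thus $\Delta_{\hh{\GG}}(z)\geq z\tens z$. The projections $\Delta_{\hh{\GG}}(z)(\I\tens z)$, $\Delta_{\hh{\GG}}(z)(z\tens\I)$ and $z\tens z$ all have measure $h(z)^2$ in the faithful state $h\tens h$, so they coincide. Hence $z$ defines a compact open subgroup, whose dual satisfies condition \eqref{th2} of Theorem \ref{thoma}.
\end{proof}

\section{Examples}\label{examplesSect}

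We show that both departures of Theorem \ref{main} from its classical form are necessary. Let $E=\ZZ_2\times\ZZ_2$ and let $(p_\chi)_{\chi\in\ZZ_2\times\ZZ_2}$ be the minimal projections of $\CC[E]$, indexed by characters. Put
\[
\Omega=\sum_{\chi,\psi}(-1)^{\chi_1\psi_2}p_\chi\tens p_\psi.
\]
For a discrete group $\Gamma\supset E$ the coalgebra $(\CC[\Gamma],\Delta_\Omega)$ is the direct sum of the subcoalgebras $\CC[EgE]$. Call $g$ \emph{generic} if $E\cap gEg^{-1}=\{e\}$. In that case the elements $p_\chi gp_\psi$ form a basis of $\CC[EgE]$. In this basis the dual algebra is the tensor product of two twisted group algebras of $\ZZ_2\times\ZZ_2$, each isomorphic to $M_2(\CC)$. So $\CC[EgE]$ is a simple coalgebra (cf.~\cite{EG}).

\subsection{The twist cannot be removed}

Let $\Gamma=E*\ZZ$. The compact quantum group $\hh{\Gamma}_\Omega$ has degree at most $4$. It is not cocommutative, because generic elements exist. It has no proper open subgroups, because $\vN(\Gamma)$ is a factor.

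\subsection{A quantum group with projection}

Now let $E\subset A_5$ be the Klein group on $\{1,2,3,4\}$ and let $\Gamma=\ZZ^5\rtimes A_5$, with $A_5$ permuting coordinates. Let $\GG$ be the discrete quantum group dual to $\hh{\Gamma}_\Omega$. It has bounded degree, since $\Gamma$ is virtually abelian. The split epimorphism $\Gamma\to A_5$ fixes $\Omega$. So $\GG$ is a quantum group with projection onto a finite quantum group in the sense of \cite[Section 5]{KS}.

\begin{proposition}
No subgroup of finite index in $\GG$ is cocommutative, and no normal subgroup of finite index is twisted abelian. In particular $\GG$ is not an extension of a finite quantum group by a twisted abelian one.
\end{proposition}

\begin{proof}
A subgroup $\HH$ is given by a Hopf $*$-subalgebra $\cA_1=\Pol(\hh{\HH})$ of $(\CC[\Gamma],\Delta_\Omega)$. If the index is finite, then $\Irr(\Rep\hh{\GG})$ is a finite union of cosets of $\Irr(\Rep\hh{\HH})$. So $\CC[\Gamma]$ is spanned by finitely many translates of $\cA_1$. The non-generic elements of $\Gamma$ form a finite union of cosets of centralizers of non-trivial elements of $E$. These centralizers have infinite index, so finitely many of their cosets cannot cover $\Gamma$. Hence $\cA_1$ contains the simple coalgebra $\CC[EgE]$ for some generic $g$. It then contains $g^{-1}$ and $E$. Thus $\cA_1$ is not commutative, i.e.~$\HH$ is not cocommutative.

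Suppose that $\HH$ is also normal. Then $\cA_1$ is invariant under the adjoint action (cf.~\cite[Section 4]{KS}). So $\cA_1\cap\CC[A_5]$ is a normal Hopf subalgebra of $(\CC[A_5],\Delta_\Omega)$ containing $E$. The latter Hopf algebra has no proper non-trivial normal Hopf subalgebras (\cite{Nik}), so $\CC[A_5]\subset\cA_1$.

Let $t=(123)$ and $w=(12)(45)$. Then $t$ normalizes $E$ and $wt=t^{-1}w$. We have $EtwE\neq EwtE$, as otherwise an element of $Et^2$, which has order $3$, would lie in $wEw$. Take simple comodules $X$ and $Y$ with coefficients in $\CC[tE]$ and $\CC[EwE]$. Then $X\tens Y$ and $Y\tens X$ have coefficients supported in different double cosets, so they are not equivalent. But the dual of a discrete twisted abelian quantum group has the fusion rules of a compact group, which are commutative. Hence $\HH$ is not twisted abelian.
\end{proof}

\end{document}
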